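\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\gev}{\;\mathrm{GeV}}
\newcommand{\tev}{\;\mathrm{TeV}}
\newcommand{\pb}{\;\mathrm{pb}}
\newcommand{\bk}{b_{\rm K}}
\newcommand{\cm}{c_{\rm M}}
\newcommand{\Binv}{B_{\rm inv}}
\newcommand{\finv}{f_{\rm inv}}

\title{A light dilaton at the LHC below 60 GeV}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Below 60 GeV, the strongest collider limit on a visibly decaying dilaton has so far come from LEP, which requires a symmetry breaking scale $f\gtrsim1.7$ TeV at a mass of 30 GeV. We show that existing LHC data go further. We derive an inequality that turns the ATLAS search for a boosted pseudoscalar decaying to $\tau^+\tau^-$ into a lower bound on $f$ for dilaton masses of $[20-60]$ GeV. At the mass where this search is most sensitive, the minimal dilaton must have $f>3.2$ TeV. We also remove the usual dependence on benchmark choices, using mono-jet data, Higgs data and an exact relation between the dilaton-Higgs mixing angles. At the same mass, $f>2.1$ TeV holds for every invisible branching ratio. Without invisible decays it holds for every kinetic mixing combined with a moderate mass mixing, and with both effects $f>1.8$ TeV. At the other masses the bound is given in closed form in terms of the published cross-section limit.
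\end{abstract}

\section{Introduction}

A new particle can escape the LHC by being heavy, but also by being light. The decay products of a resonance of a few tens of GeV are soft, and most of them fail the triggers even when the production rate is large. For this reason several well motivated light states are still bounded mainly by LEP.

One of them is the \emph{dilaton} $\phi$, the pseudo-Goldstone boson of an approximate scale invariance broken at a scale $f$~\cite{GGS,CM,Bellazzini}. Ahmed, Mariotti and Najjari~\cite{AMN} studied it for $m_\phi\in[10-300]$ GeV. For their minimal model they found $f\gtrsim3$ TeV between 60 and 160 GeV, and about 10 TeV at higher masses. Below 60 GeV their leading limit came from LEP, unless the dilaton decays invisibly, and they singled out this region as poorly covered. They considered two values of the dilaton-Higgs mixing in this model, and one dark sector.

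Later work has left this picture in place. Matsedonskyi and Servant~\cite{MS}, extending Ref.~\cite{BHMS}, find that LEP is still the main probe below about 70 GeV, and identify an open window of roughly $[30-130]$ GeV. Ref.~\cite{Leng} extracts the LEP limit $(v/f)^2\,{\rm BR}_{\rm had}<0.0208$ at 30 GeV, where ${\rm BR}_{\rm had}=0.963$. This gives
\begin{equation}
f>1.7\tev , \label{eq:LEP}
\end{equation}
which we take as the reference value. The rough figure $(v/f)^2\lesssim0.01$ quoted for $[12-90]$ GeV in Ref.~\cite{GGS} would correspond to 2.5 TeV. Di-photon searches now reach down to 10 GeV~\cite{ATLASgg,CMSgg}, but the di-photon branching ratio of the minimal dilaton is only of order $10^{-4}$ and depends on the electroweak $\beta$-functions.

In this paper we use the decay $\phi\to\tau^+\tau^-$. Its coupling is fixed by scale invariance, and its branching ratio is a few percent. A di-tau pair recoiling against a jet was proposed as a probe of light pseudoscalars in Ref.~\cite{CFFS}, and ATLAS has carried out such a search for a CP-odd Higgs boson~\cite{ATLAStt}. A CMS search with scouting data gives limits of $[40-400]$ pb~\cite{CMStt}. We know of no application of either search to the dilaton. We treat three scenarios:
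\begin{itemize}
\item[(i)] \emph{Minimal dilaton}, with an arbitrary invisible branching ratio.
\item[(ii)] \emph{Mixed dilaton}, with simultaneous kinetic and mass mixing. The mixing parameters are eliminated analytically.
\item[(iii)] \emph{Holographic and composite dilatons}, where the gluon coupling differs from the minimal one. These include a benchmark of Ref.~\cite{MS}.
\end{itemize}
All three are covered by one inequality, Eq.~\eqref{eq:master}.

The calculation is analytic, and no events were simulated. We use only numbers printed in the text and tables of the experimental papers, and we have not digitized the ATLAS limit curve. The inequality holds throughout $[20-60]$ GeV, but we demonstrate the numerical gain over LEP only at the most sensitive mass of the search. For the other masses we give the cross-section below which the gain occurs.

Section~\ref{sec:theory} sets up the effective theory and derives the relation between the mixing angles. Section~\ref{sec:pheno} contains the collider analysis, and Section~\ref{sec:con} our conclusions. The decay widths and the parity dependence of the acceptance are worked out in Appendix~\ref{sec:app}.

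\section{Effective theory for a light dilaton}
\label{sec:theory}

We use the effective theory of Ref.~\cite{AMN}, with the couplings to mass terms at their scale invariant values. The relevant terms are
\begin{align}
{\cal L}={}&\tfrac12(\partial\phi_0)^2+\tfrac12(\partial h_0)^2+\bk\,\partial_\mu h_0\partial^\mu\phi_0
-\tfrac12m_{\phi_0}^2\phi_0^2-\tfrac12m_{h_0}^2h_0^2+\cm m_{\phi_0}^2h_0\phi_0 \notag\\
&+\Big(\frac{h_0}{v}+\frac{\phi_0}{f}\Big)\Big[2m_W^2W^+_\mu W^{-\mu}+m_Z^2Z_\mu Z^\mu-\sum_\psi m_\psi\bar\psi\psi\Big] \notag\\
&+\frac{\phi_0}{f}\Big[\frac{\alpha_s}{8\pi}b_3\,G^a_{\mu\nu}G^{a\mu\nu}+\frac{\alpha_{\rm em}}{8\pi}b_\gamma F_{\mu\nu}F^{\mu\nu}\Big], \label{eq:L}
\end{align}
with $v=246.2$ GeV and $|\bk|<1$. A curvature coupling $\xi|H|^2{\cal R}$ gives $\bk=6\xi v/f$. The gluon coefficient is $b_3=7-b_3^{\rm UV}$. Hence $b_3\geq7$ in every completion in which QCD is not asymptotically free above the compositeness scale.

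\subsection{Dilaton-Higgs mixing}

The diagonalization of the scalar sector is standard~\cite{GRW,CGK,DGGT,Cox}. We need it in a form that contains neither the bare masses nor $\bk$. In the basis $(\phi_0,h_0)$ the kinetic and mass matrices are
\begin{equation}
K=\begin{pmatrix}1&\bk\\ \bk&1\end{pmatrix},\qquad
M=\begin{pmatrix}m_{\phi_0}^2&-\cm m_{\phi_0}^2\\ -\cm m_{\phi_0}^2&m_{h_0}^2\end{pmatrix}.
\end{equation}
Write $(\phi_0,h_0)^T=U(\phi,h)^T$, where $U^TKU=1$ and $U^TMU=D={\rm diag}(m_\phi^2,m_h^2)$. Inverting these conditions gives
\begin{equation}
UU^T=K^{-1},\qquad UD^{-1}U^T=M^{-1}. \label{eq:complete}
\end{equation}
By the first relation, both rows of $U$ have length $1/Z$, with $Z=\sqrt{1-\bk^2}\leq1$. Therefore
\begin{equation}
\phi_0=\frac{\phi\cos\theta-h\sin\theta}{Z},\qquad h_0=\frac{\phi\sin\omega+h\cos\omega}{Z},
\end{equation}
and we choose the signs of $\phi$ and $h$ so that $\cos\theta\geq0$ and $\cos\omega\geq0$. The mass matrix satisfies $(M^{-1})_{12}=\cm(M^{-1})_{22}$. Inserting the second relation of Eq.~\eqref{eq:complete}, we obtain
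\begin{equation}
\sin\omega\,(\cos\theta-\cm\sin\omega)=x\cos\omega\,(\sin\theta+\cm\cos\omega),\qquad x\equiv\frac{m_\phi^2}{m_h^2}. \label{eq:sumrule}
\end{equation}
This is exact in $\bk$, $\cm$ and $v/f$. For $\cm=0$ it reduces to $\tan\omega=x\tan\theta$. The angle $\omega$ can cancel the dilaton coupling to $\tau$ leptons, while $\theta$ is constrained by Higgs data. Eq.~\eqref{eq:sumrule} bounds the first in terms of the second, with the small factor $x$.

We normalize the couplings of $\phi$ to their values for $b_3=7$ and no mixing:
\begin{equation}
k_\psi=\frac{\cos\theta+(f/v)\sin\omega}{Z},\qquad k_c=\frac{b_3}{7}\,\frac{\cos\theta}{Z},\qquad k_g=\frac{2k_\psi+21k_c}{23}. \label{eq:k}
\end{equation}
Here $k_\psi$ multiplies the mass terms and $k_c$ the gluon contact term. The total gluon coupling $k_g$ includes the top loop, which adds $2k_\psi/3$ to $7k_c$. Similarly, the Higgs couplings relative to the Standard Model (SM) are
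\begin{equation}
\kappa_Z=\frac{\cos\omega-(v/f)\sin\theta}{Z},\qquad \kappa_g=\kappa_Z-\frac{3b_3}{2}\,\frac vf\,\frac{\sin\theta}{Z}. \label{eq:kappa}
\end{equation}

\subsection{Couplings below the top mass and portal to a dark sector}

QCD corrections are large at low masses. To include them we write the five-flavor interaction in terms of two renormalization group invariant operators,
\begin{equation}
{\cal L}_\phi=-\frac\phi f\Big[k_g\Big(C_1G^a_{\mu\nu}G^{a\mu\nu}+\gamma_m\sum_qm_q\bar qq\Big)+k_\psi\sum_\psi m_\psi\bar\psi\psi\Big], \label{eq:L5}
\end{equation}
where, with $a=\alpha_s/\pi$,
\begin{equation}
C_1=\frac{\beta(g_s)}{2g_s}=-\frac{23}{24}\,a\,(1+1.261a+1.475a^2),\qquad \gamma_m=2a+7.03a^2. \label{eq:C1}
\end{equation}
For $k_g=k_\psi=1$ the bracket in Eq.~\eqref{eq:L5} is the trace of the energy-momentum tensor~\cite{CDJ}, so it gives the coupling of the minimal dilaton to all orders in $\alpha_s$. In the other cases Eq.~\eqref{eq:k} is the leading order matching.

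We do not specify the dark sector. We assume only that dilaton decays into it are invisible, and treat their branching ratio $\Binv\in[0,1]$ as free. This includes the dark photon of Ref.~\cite{AMN} for any mass and portal couplings.

\section{Phenomenology of a light dilaton at the LHC}
\label{sec:pheno}

\paragraph{Dilaton production cross-section:}
Let $\sigma_H$ be the gluon fusion cross-section of a SM-like Higgs of mass $m_\phi$ in the heavy top limit. Other point-like scalars follow by rescaling with the squared ratio of Wilson coefficients~\cite{N3LO}. At $\mu=m_t$, where $a=0.0345$, the Higgs coefficient is $C_1^H=-(a/12)(1+2.75a+6.15a^2)$. Hence $C_1/C_1^H=10.9$, in place of the leading order value $23/2$, and
\begin{equation}
\sigma_\phi=k_g^2\Big(\frac{10.9\,v}{f}\Big)^2\sigma_H\simeq k_g^2\Big(\frac{1789\gev}{f}\Big)^2\sigma_A. \label{eq:sigma}
\end{equation}
Here $\sigma_A\simeq\frac94\sigma_H$ is the N$^3$LO cross-section at 13 TeV for a pseudoscalar with unit top coupling. It is given in Table~1 of Ref.~\cite{ATLAStt} and reproduced in Tab.~\ref{tab:inputs}. As a check, $\frac49\sigma_A=484$ pb at 30 GeV, while the fit in Ref.~\cite{N3LO} gives $\sigma_H=493$ pb. The selected events have transverse momenta above about 100 GeV, where bottom loops are negligible next to the contact term.

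\paragraph{Higgs data:}
The ATLAS fit with effective loop couplings gives $\kappa_g=0.95\pm0.07$ and $\kappa_Z=0.99\pm0.06$~\cite{ATLASh}. Their ratio is insensitive to new Higgs decay modes, which rescale all rates equally. Adding the errors in quadrature, $\delta\equiv\kappa_g/\kappa_Z-1$ lies in $[-0.22,0.14]$ at two standard deviations. To leave room for QCD corrections to Eq.~\eqref{eq:kappa}, we impose only
\begin{equation}
-0.25\leq\delta\leq0.15. \label{eq:delta}
\end{equation}

\paragraph{Implementation of the di-tau bound:}
Ref.~\cite{ATLAStt} uses 140 fb$^{-1}$ to set a 95\% CL limit $\sigma_{95}(m)$ on $\sigma(gg\to A)\,{\rm BR}(A\to\tau\tau)$ for $m\in[20-90]$ GeV. The limit lies between 3.0 and 68 pb. It is also expressed as a limit on the top coupling $|\zeta_u|$ of a pseudoscalar produced with cross-section $\zeta_u^2\sigma_A$. That limit lies between 0.074 and 0.47.

These limits also apply to a scalar. The ATLAS signal is generated from a $2\to1$ matrix element and a parton shower, which is an equally good model for both parities, since $\phi\,GG$ and $A\,G\widetilde G$ give identical leading order one-jet distributions~\cite{KS}. In the decay the two parities differ only in the transverse $\tau$ spin correlation. Appendix~\ref{sec:app} shows that this affects the acceptance at order $m_\tau^2/m_\phi^2$, which we estimate at 2\% or less.

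Let $m_*$ be the simulated mass at which the limit $|\zeta_u|<0.074$ is attained. If $m_*$ were 60 GeV or more, a cross-section of $0.074^2\times385\pb=2.1$ pb would be excluded, well below the smallest reported limit. Thus $m_*\in\{20,25,30,40,50\}$ GeV. We take
\begin{equation}
\sigma_{95}(m_*)=\max\big[\,0.074^2\,\sigma_A(m_*),\ 3.0\pb\,\big], \label{eq:star}
\end{equation}
evaluate all five possibilities, and quote the weakest result.

\paragraph{Implementation of the mono-jet bound:}
For a light invisible particle coupled through $(c_{\tilde G}/f_a)\,a\,G^a_{\mu\nu}\widetilde G^{a\mu\nu}$, ATLAS finds $c_{\tilde G}/f_a<8\times10^{-6}\gev^{-1}$ at 95\% CL~\cite{monojet}. By the same equality of one-jet distributions, this is a limit on $7k_c\alpha_s\sqrt{\Binv}/(8\pi f)$. We omit the top loop, which adds to the contact term for $k_\psi>0$ and falls off at large recoil. With the low value $\alpha_s(1\tev)=0.088$ the limit reads $f>3.06\tev\times k_c\sqrt{\Binv}$. The recoil exceeds 200 GeV, so the dilaton mass gives corrections of order $m_\phi^2/p_T^2<10\%$ in the rate. Allowing for these, we use
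\begin{equation}
\Binv\leq\frac{f^2}{k_c^2\finv^2},\qquad \finv=2.9\tev. \label{eq:inv}
\end{equation}
This is no stronger than the mono-jet limit of about 3 TeV found by simulation in Ref.~\cite{AMN} with a quarter of the data.

As in Ref.~\cite{AMN}, we call a point excluded if it fails any one of the constraints. We do not combine likelihoods.

\subsection{Minimal dilaton}

\paragraph{Branching ratios:}
We keep $k_\psi$ and $k_g$ general, so that the result can be reused below. Appendix~\ref{sec:app} shows that the visible width satisfies
\begin{equation}
\Gamma_{\rm vis}\leq\frac{m_\phi m_\tau^2}{8\pi f^2}\Big[(R_\tau+1.2R_q)\,k_\psi^2+(R_g+0.2R_q)\,k_g^2\Big]. \label{eq:width}
\end{equation}
The term $R_\tau k_\psi^2$ is the di-tau width, and the coefficients are listed in Tab.~\ref{tab:inputs}. Defining
\begin{equation}
B_0=\frac{R_\tau}{R_\tau+1.4R_q+R_g},\qquad w=\frac{R_g+0.2R_q}{R_\tau+1.4R_q+R_g},
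\end{equation}
we have
\begin{equation}
{\rm BR}(\phi\to\tau\tau)\geq(1-\Binv)\,\frac{B_0\,k_\psi^2}{(1-w)k_\psi^2+w\,k_g^2}. \label{eq:BR}
\end{equation}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|cccccc|}
\hline
$m_\phi$ [GeV] & 20 & 25 & 30 & 40 & 50 & 60\\
\hline\hline
$\sigma_A$ [pb] & 1854 & 1394 & 1090 & 722 & 514 & 385\\
$\alpha_s(m_\phi)$ & 0.1534 & 0.1469 & 0.1420 & 0.1349 & 0.1298 & 0.1260\\
$m_b(m_\phi)$ [GeV] & 3.33 & 3.25 & 3.19 & 3.10 & 3.03 & 2.98\\
\hline
$R_\tau$ & 0.953 & 0.970 & 0.979 & 0.988 & 0.992 & 0.995\\
$R_q$ & 12.6 & 12.7 & 12.5 & 12.0 & 11.5 & 11.1\\
$R_g$ & 8.9 & 12.4 & 16.4 & 25.5 & 36.0 & 48.1\\
\hline
$B_0$ [\%] & 3.47 & 3.12 & 2.81 & 2.29 & 1.87 & 1.54\\
$w$ & 0.416 & 0.481 & 0.542 & 0.645 & 0.722 & 0.779\\
$F$ [GeV] & 333 & 316 & 300 & 271 & 245 & 222\\
\hline
$\sigma_{\rm LEP}$ [pb] & 71 & 48 & 34 & 18 & 11 & 6.6\\
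$\sigma_{1\%}$ [pb] & 51 & 22 & 11 & 3.3 & 1.2 & 0.5\\
\hline
\end{tabular}
\caption{Inputs and coefficients of the di-tau bound. For the minimal dilaton without a dark sector, the bound exceeds 1.7 TeV when $\sigma_{95}<\sigma_{\rm LEP}$, and it excludes all of $m_\phi/f>1\%$ when $\sigma_{95}<\sigma_{1\%}$.}
\label{tab:inputs}
\end{table}

\paragraph{Collider constraints:}
The product of Eqs.~\eqref{eq:sigma} and \eqref{eq:BR} must not exceed $\sigma_{95}$. This gives
\begin{equation}
1-\Binv\leq\frac{f^2}{f_\tau^2}\Big[\frac{w}{k_\psi^2}+\frac{1-w}{k_g^2}\Big],\qquad
f_\tau\equiv F\sqrt{\frac{\sigma_A}{\sigma_{95}}},\qquad F\equiv1789\gev\,\sqrt{B_0}. \label{eq:vis}
\end{equation}
Adding Eq.~\eqref{eq:inv} eliminates the dark sector. Every allowed point must satisfy
\begin{equation}
\boxed{\ \frac{f^2}{f_\tau^2}\Big[\frac{w}{k_\psi^2}+\frac{1-w}{k_g^2}\Big]+\frac{f^2}{k_c^2\finv^2}\ \geq\ 1\ } \label{eq:master}
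\end{equation}
where the last term is dropped if there are no invisible decays. The left-hand side decreases when any of the couplings grows. Lower bounds on the couplings are therefore enough to bound $f$.

Without mixing and for $b_3\geq7$ we have $k_\psi=1$ and $k_c,k_g\geq1$, so that
\begin{equation}
f\geq f_\tau\quad(\Binv=0),\qquad\qquad f\geq\big(f_\tau^{-2}+\finv^{-2}\big)^{-1/2}\quad(\text{any }\Binv). \label{eq:minimal}
\end{equation}
The first two rows of Tab.~\ref{tab:limits} give these limits at $m_*$. In the least favorable case,
\begin{equation}
f>245\gev\times\sqrt{514/3.0}=3.2\tev ,
\end{equation}
and $f>2.1$ TeV for arbitrary $\Binv$. The first number corresponds to $(v/f)^2<0.006$. It improves on Eq.~\eqref{eq:LEP} by a factor of about 3.6 in $(v/f)^2$, and it also exceeds the rough LEP figure of 2.5 TeV.

At other masses the limit follows by inserting the published $\sigma_{95}$ into Eq.~\eqref{eq:vis}. The last two rows of Tab.~\ref{tab:inputs} show what is needed to pass Eq.~\eqref{eq:LEP}, and to exclude the region $m_\phi/f>1\%$ that Ref.~\cite{AMN} regards as natural. At 20 GeV even the weakest value reported by ATLAS, 68 pb, gives 1.7 TeV.

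We estimate a theoretical uncertainty of 10\% on these limits, mostly from the production cross-section. It is not subtracted from the quoted values. We also inherit the ATLAS modelling of the signal recoil.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|ccccc|}
\hline
possible value of $m_*$ [GeV] & 20 & 25 & 30 & 40 & 50\\
\hline\hline
no mixing, $\Binv=0$ & 4.5 & 4.2 & 4.0 & 3.6 & \textbf{3.2}\\
no mixing, any $\Binv$ & 2.4 & 2.3 & 2.3 & 2.2 & \textbf{2.1}\\
any $\bk$, $|\cm|\leq0.1$, $\Binv=0$ & 3.8 & 3.4 & 3.1 & 2.6 & \textbf{2.1}\\
any $\bk$, $|\cm|\leq0.1$, any $\Binv$ & 2.3 & 2.2 & 2.2 & 2.0 & \textbf{1.8}\\
\hline
\end{tabular}
\caption{Lower limits on $f$ in TeV at $m_\phi=m_*$, for any $b_3\geq7$, rounded down. The columns are the five alternatives in Eq.~\eqref{eq:star} and do not form an exclusion curve. The bold entries hold in every case.}
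\label{tab:limits}
\end{table}

\subsection{Mixed dilaton}

\paragraph{Couplings:}
Let $b_3\geq7$, let $\bk$ be arbitrary, and let $|\cm|\leq\bar c$. From Eqs.~\eqref{eq:kappa} and \eqref{eq:delta},
\begin{equation}
y\equiv\frac{(v/f)\sin\theta}{\cos\omega-(v/f)\sin\theta}=-\frac{2\delta}{3b_3}\in\Big[-\frac1{70},\frac1{42}\Big].
\end{equation}
Since $(v/f)\sin\theta=\cos\omega\;y/(1+y)$ and $0\leq\cos\omega\leq1$, it follows that
\begin{equation}
-\frac{f}{69v}\leq\sin\theta\leq\frac{f}{43v},\qquad
\cos\theta\geq\hat k_c\equiv\sqrt{1-\Big(\frac f{43v}\Big)^2}. \label{eq:theta}
\end{equation}
Only negative $\sin\omega$ can reduce $k_\psi$ below $\cos\theta$. In that case, and for $\hat k_c>\bar c$, Eq.~\eqref{eq:sumrule} gives
\begin{equation}
|\sin\omega|=\frac{x\cos\omega\,(-\sin\theta-\cm\cos\omega)}{\cos\theta-\cm\sin\omega}\leq x\,\frac{f/(69v)+\bar c}{\hat k_c-\bar c}.
\end{equation}
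We insert these bounds into Eq.~\eqref{eq:k} and use $Z\leq1$. Provided $\hat k_\psi>0$, we find
\begin{equation}
k_c\geq\hat k_c,\qquad
k_\psi\geq\hat k_\psi\equiv\hat k_c-x\,\frac fv\,\frac{f/(69v)+\bar c}{\hat k_c-\bar c},\qquad
k_g\geq\hat k_g\equiv\frac{2\hat k_\psi+21\hat k_c}{23}. \label{eq:khat}
\end{equation}
These bounds no longer involve the kinetic mixing.

\paragraph{Collider constraints:}
Let $S(f)$ be the left-hand side of Eq.~\eqref{eq:master} with each $k$ replaced by $\hat k$. An allowed point must have $S(f)\geq1$. All three $\hat k$ decrease with $f$, so $S$ increases with $f$. If $\hat k_\psi(f_0)>0$ and $S(f_0)<1$, then every $f\leq f_0$ is excluded.

We take $\bar c=0.1$, the mass mixing used in Ref.~\cite{AMN}, and allow both signs. As an example, let $m_*=50$ GeV and $\Binv=0$. Then $x=0.16$, and at $f_0=2.1$ TeV one has $(\hat k_c,\hat k_\psi,\hat k_g)=(0.980,0.633,0.950)$, so that
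\begin{equation}
S=\Big(\frac{2.1}{3.2}\Big)^2\Big[\frac{0.722}{0.633^2}+\frac{0.278}{0.950^2}\Big]=0.91<1 .
\end{equation}
The five entries in the third row of Tab.~\ref{tab:limits} give $S=0.98,\,0.92,\,0.92,\,0.96,\,0.91$. Those in the fourth row, where the mono-jet term is included, give $S=0.95,\,0.91,\,0.97,\,0.93,\,0.94$.

A mass mixing of any size can be treated when $\bk=0$. Then $\omega=\theta$, and Eq.~\eqref{eq:theta} gives directly $k_\psi\geq\hat k_c-f^2/(69v^2)$. At $f_0=1.5$ TeV this equals 0.45, and $S\leq0.85$ for $\Binv=0$ in all five cases. Hence $f>1.5$ TeV at $m_*$ for every $\cm$.

Some restriction on one of the two mixings is necessary. If both are free, one can tune $\theta=0$ and $\sin\omega=-v/f$. Then $\delta=0$ and $k_\psi=0$, and the di-tau signal vanishes.

\subsection{Holographic and composite dilatons}

\paragraph{Couplings:}
We now let $b_3$ vary, with no mixing and no invisible decays. Then $k_\psi=1$ and $k_g=(2+3b_3)/23$, and Eq.~\eqref{eq:master} becomes
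\begin{equation}
f\geq f_\tau\Big[w+(1-w)\Big(\frac{23}{2+3b_3}\Big)^2\Big]^{-1/2}. \label{eq:b3}
\end{equation}
The limit saturates at $f_\tau/\sqrt w$ for large $b_3$. This saturation of the di-tau rate was noted, at 95 GeV, in Ref.~\cite{MS}.

\paragraph{Collider constraints:}
At $m_*$, Eq.~\eqref{eq:b3} gives more than 1.8 TeV for all $b_3\geq2$. The holographic benchmark of Ref.~\cite{AMN} has an effective coefficient $b_3\simeq1.4$, including the bulk term. It gives $f\gtrsim1.5$ TeV, which does not improve on Eq.~\eqref{eq:LEP}. The gauge-philic benchmark of that paper has no coupling to $\tau$ leptons and is not constrained here.

The glueball-like dilaton of Ref.~\cite{MS} arises from a strong sector with $N$ colors. In their benchmark with $c_{h\chi}=c_{gg}=1$, no mixing and no fermion anomalous dimensions, it has $f=\sqrt N\times850$ GeV and $b_3=2N/3$ in our notation. Eqs.~\eqref{eq:sigma} and \eqref{eq:BR} give
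\begin{equation}
\frac{\sigma_\phi\,{\rm BR}(\phi\to\tau\tau)}{\sigma_A}\geq\Big(\frac{F}{850\gev}\Big)^2\frac1{p(N)},\qquad
p(N)=wN+(1-w)\Big(\frac{23}{2}\Big)^2\frac{N}{(N+1)^2}.
\end{equation}
The function $p$ is convex for $N\geq2$, so its maximum on $3\leq N\leq10$ is at an endpoint. For $m_\phi=20,25,30,40,50$ GeV the maxima are $15.7,\,14.3,\,13.0,\,10.7,\,10.3$. The signal is thus at least $0.097^2\sigma_A$ at the first four masses and $0.089^2\sigma_A$ at 50 GeV. These values exceed Eq.~\eqref{eq:star} by factors of about 1.7 and 1.4.

The whole range $3\leq N\leq10$ is therefore excluded at $m_*$, and at any other mass where the ATLAS limit is below these values. The range extends to $f=2.7$ TeV, beyond the reach of LEP. Raising $N$ suppresses the LEP signal as $1/N$, but over this range it leaves the di-tau signal almost unchanged.

\section{Conclusions}
\label{sec:con}

We have shown that LHC data on boosted $\tau$ pairs can constrain a light dilaton more strongly than LEP, in the mass region where Refs.~\cite{AMN,MS} found LEP to be the leading probe. The general result is Eq.~\eqref{eq:master}, with the coefficients of Tab.~\ref{tab:inputs} and the coupling bounds of Eq.~\eqref{eq:khat}.

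At the most sensitive mass of the ATLAS search, which lies between 20 and 50 GeV, the minimal dilaton needs $f>3.2$ TeV. A larger gluon coupling strengthens this limit. An arbitrary invisible width, an arbitrary kinetic mixing and a mass mixing $|\cm|\leq0.1$ together cannot lower it below 1.8 TeV. At the same mass, the composite benchmark of Ref.~\cite{MS} considered above is excluded for $3\leq N\leq10$.

We have not evaluated the full exclusion curve, which requires only inserting the measured $\sigma_{95}(m)$ into Eq.~\eqref{eq:vis}. We obtain no improvement below 20 GeV, or for dilatons with strongly suppressed couplings to gluons or to $\tau$ leptons. Extending the boosted di-tau search to lower masses would address the first of these gaps.

\appendix
\section{Decay widths and useful formulae}
\label{sec:app}

\subsubsection*{Visible width}

The hadronic width for the operators $G^2$ and $m_q\bar qq$ is known from Higgs decays~\cite{CKS,CS,DSW}. For five flavors and $\mu=m_\phi$, the factors multiplying the gluonic, interference and quark terms are
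\begin{equation}
K_g=1+12.42a+68.65a^2,\qquad \Delta_{12}=-30.67a-421.6a^2,\qquad K_q=1+5.667a+29.15a^2 .
\end{equation}
In Eq.~\eqref{eq:L5} the two operators have coefficients $k_gC_1$ and $k_\psi+\gamma_mk_g$. Therefore
\begin{equation}
\frac{8\pi f^2\,\Gamma_{\rm vis}}{m_\phi m_\tau^2}=R_\tau k_\psi^2+R_q\Big[(k_\psi+\gamma_mk_g)^2+\rho\,k_g(k_\psi+\gamma_mk_g)\Big]+R_gk_g^2 , \label{eq:full}
\end{equation}
where, with $\beta_i^2=1-4m_i^2/m_\phi^2$,
\begin{equation}
R_\tau=\beta_\tau^3,\qquad R_q=3K_q\frac{m_b^2\beta_b^3+m_c^2}{m_\tau^2},\qquad
R_g=16\,C_1^2K_g\frac{m_\phi^2}{m_\tau^2},\qquad \rho=\frac{C_1\Delta_{12}}{K_q}.
\end{equation}
We use $\alpha_s(m_Z)=0.118$, $m_b(m_Z)=2.87$ GeV, $m_b/m_c=4.58$ and $m_\tau=1.777$ GeV, with two-loop running.

At 20 GeV, $\gamma_m=0.114$ and $\rho=0.093$, and both decrease with the mass. Using $2k_\psi k_g\leq k_\psi^2+k_g^2$, the bracket in Eq.~\eqref{eq:full} obeys
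\begin{equation}
k_\psi^2+(2\gamma_m+\rho)k_\psi k_g+\gamma_m(\gamma_m+\rho)k_g^2\leq1.17\,k_\psi^2+0.19\,k_g^2 .
\end{equation}
Rounding up gives Eq.~\eqref{eq:width}. That bound still holds if the interference term carries no threshold suppression, which would raise $\rho$ to 0.11. The remaining channels are $s\bar s$, $\mu\mu$, off-shell $W$ and $Z$ pairs, and $\gamma\gamma$. For $|b_\gamma|\lesssim30$ they amount to about 1\% of the width or less, and we omit them.

\subsubsection*{Parity dependence of the acceptance}

Work in the rest frame of the resonance, with the $z$ axis along the $\tau^-$. A scalar produces the spin triplet with $S_z=0$, and a pseudoscalar the singlet. Relative to uncorrelated decays, an event has weight~\cite{KKSZ}
\begin{equation}
W=1-h_z^-h_z^+\pm\vec h_\perp^{\,-}\!\cdot\vec h_\perp^{\,+},
\end{equation}
with the upper sign for the scalar. Here $\vec h^{\pm}$ are the polarimeter vectors. In a leptonic decay, the energy fraction $u=2E_\ell/m_\tau$ in the $\tau$ rest frame has density $2u^2(3-2u)$. The vector $\vec h$ lies along the lepton direction and has length $|2u-1|/(3-2u)$. The lepton momentum $\vec p_\perp$ transverse to $z$ is unchanged by the boost, so
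\begin{equation}
\big\langle|\vec h_\perp||\vec p_\perp|\big\rangle=\frac{m_\tau}{2}\cdot\frac23\int_0^12u^3|2u-1|\,du=\frac{5}{48}m_\tau .
\end{equation}

Let $\epsilon(\vec p^{\,-},\vec p^{\,+})$ be the probability that an event with given lepton momenta enters a given analysis bin, averaged over production kinematics, orientation and detector response. The acceptances for the two parities differ by $\Delta\epsilon=2\langle\epsilon\;\vec h_\perp^{\,-}\!\cdot\vec h_\perp^{\,+}\rangle$. Each $\vec h_\perp$ changes sign with the corresponding $\vec p_\perp$. Only the part of $\epsilon$ that is odd in both transverse momenta therefore contributes. By the mean value theorem this part is at most $|\vec p_\perp^{\,-}||\vec p_\perp^{\,+}|\,\epsilon''$, where $\epsilon''$ bounds the mixed second derivative. Hence
\begin{equation}
|\Delta\epsilon|\leq2\Big(\frac5{48}\Big)^2m_\tau^2\,\epsilon''\simeq0.022\,m_\tau^2\,\epsilon'' .
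\end{equation}
The size of $\epsilon''$ can only be estimated without a simulation. The lepton momenta in this frame are typically $m_\phi/6$. Taking $\epsilon''\sim\epsilon/(m_\phi/10)^2$ gives $|\Delta\epsilon|/\epsilon\sim2\%$ at 20 GeV and $0.3\%$ at 50 GeV. The effect on $f$ is half as large.

\begin{thebibliography}{99}
\small
\bibitem{GGS} W.~D.~Goldberger, B.~Grinstein and W.~Skiba, Phys.\ Rev.\ Lett.\ 100 (2008) 111802, arXiv:0708.1463.
\bibitem{CM} Z.~Chacko and R.~K.~Mishra, arXiv:1209.3022.
\bibitem{Bellazzini} B.~Bellazzini, C.~Cs\'aki, J.~Hubisz, J.~Serra and J.~Terning, arXiv:1209.3299.
\bibitem{AMN} A.~Ahmed, A.~Mariotti and S.~Najjari, \emph{A light dilaton at the LHC}, JHEP 05 (2020) 093, arXiv:1912.06645.
\bibitem{MS} O.~Matsedonskyi and G.~Servant, \emph{A light Higgs-like dilaton at the crossroads of colliders, naturalness and baryogenesis}, arXiv:2612.46616.
\bibitem{BHMS} S.~Bruggisser, B.~von Harling, O.~Matsedonskyi and G.~Servant, arXiv:2212.00056.
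\bibitem{Leng} R.~Leng, K.~A.~Mohan, K.~Xie and H.-H.~Zhang, arXiv:2611.22890, Appendix~E.
\bibitem{ATLASgg} ATLAS Collaboration, JHEP 07 (2023) 155, arXiv:2211.04172.
\bibitem{CMSgg} CMS Collaboration, arXiv:2603.03250.
\bibitem{CFFS} G.~Cacciapaglia, G.~Ferretti, T.~Flacke and H.~Ser\^odio, arXiv:1710.11142.
\bibitem{ATLAStt} ATLAS Collaboration, JHEP 12 (2024) 126, arXiv:2409.20381.
\bibitem{CMStt} CMS Collaboration, arXiv:2605.25103.
\bibitem{GRW} G.~F.~Giudice, R.~Rattazzi and J.~D.~Wells, Nucl.\ Phys.\ B 595 (2001) 250, hep-ph/0002178.
\bibitem{CGK} C.~Cs\'aki, M.~L.~Graesser and G.~D.~Kribs, hep-th/0008151.
\bibitem{DGGT} D.~Dominici, B.~Grzadkowski, J.~F.~Gunion and M.~Toharia, hep-ph/0206192.
\bibitem{Cox} P.~Cox, A.~D.~Medina, T.~S.~Ray and A.~Spray, arXiv:1311.3663.
\bibitem{CDJ} J.~C.~Collins, A.~Duncan and S.~D.~Joglekar, Phys.\ Rev.\ D 16 (1977) 438.
\bibitem{N3LO} C.~Anastasiou et al., arXiv:1605.05761.
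\bibitem{ATLASh} ATLAS Collaboration, Nature 607 (2022) 52, arXiv:2207.00092.
\bibitem{KS} R.~P.~Kauffman and W.~Schaffer, Phys.\ Rev.\ D 49 (1994) 551.
\bibitem{monojet} ATLAS Collaboration, Phys.\ Rev.\ D 103 (2021) 112006, arXiv:2102.10874.
\bibitem{CKS} K.~G.~Chetyrkin, B.~A.~Kniehl and M.~Steinhauser, Phys.\ Rev.\ Lett.\ 79 (1997) 353.
\bibitem{CS} K.~G.~Chetyrkin and M.~Steinhauser, Phys.\ Lett.\ B 408 (1997) 320.
\bibitem{DSW} J.~Davies, M.~Steinhauser and D.~Wellmann, arXiv:1703.02988.
\bibitem{KKSZ} M.~Kr\"amer, J.~H.~K\"uhn, M.~L.~Stong and P.~M.~Zerwas, Z.\ Phys.\ C 64 (1994) 21.
\end{thebibliography}

\end{document}
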